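\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathcal{M}_{\alpha,\beta}}
\newcommand{\fsgd}{F_\sigma\cap G_\delta}
\newcommand{\Sing}{\operatorname{Sing}}

\title{The Sets of Real Vectors Recognized by B\"uchi Automata\\
in Two Independent Pisot Bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines which sets of real vectors can be recognized by B\"uchi automata in two multiplicatively independent bases. Earlier answers required weak automata in integer bases, or integer bases with different prime factors, or bounded sets and Pisot bases whose fields meet only in $\Q$. We remove these restrictions by topological arguments. For any two independent Pisot bases, integers included, the sets recognizable in both are exactly those definable in linear arithmetic over the intersection of the two fields, extended with at most two explicit predicates. In bases $6$ and $12$, for instance, they are the sets definable in $\langle\R,\Z,\Z[1/6],+,\leq\rangle$. We also show that it is decidable whether a set given in one base is recognizable in the other.
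\end{abstract}

\section{Introduction}

Writing numbers in a base turns sets of vectors into languages, and lets finite automata serve as a representation of these sets. Which sets can be represented depends on the base, and for integers this dependence is fully understood. Two bases are \emph{multiplicatively independent} if no positive power of one is a power of the other. By the theorems of Cobham~\cite{Cob69} and Semenov~\cite{Sem77}, the subsets of $\N^n$ recognizable in two such bases are exactly those definable in Presburger arithmetic. B\`es~\cite{Bes00} extended this to the linear numeration systems attached to Pisot numbers.

Real numbers are encoded by infinite words, and sets of reals by B\"uchi automata. Boigelot, Jodogne and Wolper~\cite{BJW05} proved that the sets definable in $\langle\R,\Z,+,\leq\rangle$ lie in the Borel class $\fsgd$, and deduced that weak automata recognize them in every integer base. Boigelot, Brusten and Bruy\`ere~\cite{BBB10} obtained two converses, which were extended to vectors in~\cite{BBL09,Bru11}. A set is definable in this structure if it is recognized by \emph{weak} automata in two independent integer bases, or by arbitrary B\"uchi automata in two integer bases with \emph{different sets of prime factors}. Related results on compact self-similar sets appear in~\cite{AB11,CH14,CLR15}. It is also shown in~\cite{BBB10} that independence alone does not suffice. The set $\Z[1/6]$ is recognizable in bases $6$ and $12$, and it is not in $\fsgd$. To our knowledge, the sets recognizable in such a pair of bases have not been described, even in dimension one.

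The base need not be an integer. The natural class to consider is that of the Pisot numbers, for which conversion between digit sets, and hence addition, can be carried out by automata~\cite{Fro92,BF94}. Charlier, Leroy and Rigo~\cite{CLR15} developed the theory of recognizable sets in these bases. The closest result to ours is due to Hieronymi, Manthe and Schulz~\cite[Theorem~B]{HMS24}, who present it as an at least partial answer to a question of Rigo. If $\alpha$ and $\beta$ are independent irrational Pisot numbers with $\Q(\alpha)\cap\Q(\beta)=\Q$, then every subset of $[0,1]^n$ recognizable in both bases is definable in $\langle\R,\Z,+,\leq\rangle$. As they point out, this conclusion fails when the two fields are equal.

This paper settles the problem for all pairs of independent Pisot bases, with no restriction on the automata, the dimension or the sets. Let $K=\Q(\alpha)\cap\Q(\beta)$, and let $D_\beta$ be the ring obtained by adjoining $1/\beta$ to the algebraic integers of $\Q(\beta)$. We prove that a set is recognizable in bases $\alpha$ and $\beta$ if and only if it is first-order definable from
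\begin{itemize}
\item addition, order, the constant $1$, and multiplication by the constants of $K$,
\item the predicate $\Z$, if both bases are integers, and
\item the predicate $D_\alpha$, if $D_\alpha=D_\beta$.
\end{itemize}
For integer bases, $D_\alpha=D_\beta$ means that the prime factors are the same. The counterexample of~\cite{BBB10} thus generates all the others.

Our starting point is the idea of~\cite{BJW05} that the topology of a set, which does not depend on any encoding, constrains the cycles of every automaton recognizing it. There, a set in $\fsgd$ cannot oscillate densely, and a word built by nesting longer and longer cycles shows that no component of a deterministic automaton mixes accepting and rejecting cycles. The sets we have to classify do oscillate densely, so we apply the idea with another topological property. We reduce to sets that are \emph{meager}. A word built by nesting cycles then shows that the compact set traced by an accepting component in one base has a scaled copy inside the set traced by an accepting component in the other. There are finitely many components, so these embeddings eventually loop. A loop mixes the two scaling factors, and this forces every accepting component to trace a subset of a hyperplane.

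The reduction to meager sets goes through periods. Even when a set is dense and has a dense complement, the closure of the relation ``$v$ is a period of the set on the ball of center $x$ and radius $\varepsilon$'' carries information. We show that this closure is polyhedral. A counting argument then gives a dense group of periods away from a nowhere dense set, and a zero--one law applies.

Several ingredients come from earlier work. Scale invariance at rational points, the resulting cones and the induction on faces are from~\cite{BBB10,BBL09}. Expressing local periodicity by a formula is due to Muchnik~\cite{Muc03}, and eliminating a definable set of bad points by examining its rational points is used in~\cite{BC22,HMS24}. Lemma~\ref{lem-discrete} adapts Krebs's proof of Cobham's theorem~\cite{Kre21}. Self-embeddings with incommensurable ratios, and their combination with Baire's theorem, are familiar in fractal geometry~\cite{FW09,EKM10,AH16}.

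Finally, the proof is effective. It yields a procedure that decides whether a set given in base $\alpha$ is recognizable in base $\beta$. This extends the result of B\`es and Choffrut~\cite{BC22} that recognizability in all integer bases is decidable.

\section{Automata-Theoretic, Topological and Algebraic Background}
\label{sec-background}

This section fixes the notation and collects the classical facts that we need.

\subsection{Automata}

The languages accepted by B\"uchi automata are called $\omega$-regular; see~\cite{PP04}. They are Borel sets, and they are effectively closed under Boolean operations and projection. An $\omega$-regular language $L$ has finitely many \emph{residuals} $u^{-1}L=\{w\mid uw\in L\}$, and contains an ultimately periodic word if it is not empty. It can be written effectively as a finite union of languages $UV^\omega$, where $U$ and $V$ are nonempty regular languages, $V$ does not contain the empty word, and $VV\subseteq V$.

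We use two theorems on integers. A subset of $\N^n$ recognized by finite-word automata in two multiplicatively independent integer bases is definable in Presburger arithmetic~\cite{Cob69,Sem77}. It is decidable whether a subset of $\N^n$ given by an automaton in one integer base is so definable~\cite{Muc03}. Both extend to $\Z^n$ by treating each orthant separately.

\subsection{Topology}

We equip $\R^n$ with the maximum norm, and write $B(x,\varepsilon)$ for an open ball. A set is \emph{dense in} $B$ if its closure contains $B$. It is \emph{meager} if it is covered by countably many closed sets with empty interior. The class $\fsgd$ consists of the sets that are both countable unions of closed sets and countable intersections of open sets. We use two consequences of Baire's theorem~\cite{Kec95}.
\begin{itemize}
\item[(T1)] A set in $\fsgd$ and its complement cannot both be dense in a nonempty open set.
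\item[(T2)] If an analytic subset of $\R^n$ (a continuous image of a Borel set) is invariant under a dense group of translations, then it is meager or its complement is.
\end{itemize}

A \emph{polytope} is the convex hull of a finite set, and a set is \emph{polyhedral} if it is a finite union of polytopes. A set $X$ is \emph{conical at} $x$ if, for some $\varepsilon>0$,
\[
x+v\in X\iff x+tv\in X\qquad(\|v\|<\varepsilon,\ 0<t\leq1).
\]
A point $x\in X$ is \emph{flat with direction} $W$, where $W$ is a linear subspace, if $X$ coincides with $x+W$ near $x$. The following facts are standard~\cite{RS72}.

\begin{lemma}\label{lem-poly}
\begin{itemize}
\item[(a)] A compact set is polyhedral if and only if it is conical at every point.
\item[(b)] The flat points of a polyhedral set are dense in it, and give rise to finitely many affine subspaces $x+W$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Polyhedral sets are clearly conical everywhere. Conversely, in a small closed cube centered at $x\in X$, the set $X$ is the cone with apex $x$ over its intersections with the facets. These intersections are compact and everywhere conical, hence polyhedral by induction on $n$. So the cone is polyhedral, and finitely many such cubes cover $X$.

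(b) Among the polytopes meeting a given open set $O$, take one of largest dimension, say $P$. The affine hull of any other either equals that of $P$ or meets it in a proper, possibly empty, subspace. A point of $O$ in the relative interior of $P$ that avoids these subspaces is flat. Moreover, if $x$ is flat with direction $W$, then one of the polytopes contains a relatively open part of $x+W$ close to $x$, and has affine hull $x+W$.
\end{proof}

\subsection{Pisot Numbers}

A \emph{Pisot number} is a real algebraic integer $\beta>1$ whose other conjugates have modulus less than $1$. The integers $2,3,\ldots$ are Pisot numbers. We write $K_\beta=\Q(\beta)$, let $\OO_\beta$ be the ring of integers of $K_\beta$, and put $D_\beta=\OO_\beta[1/\beta]$.

Let $k\geq1$. No embedding $K_\beta\to\mathbb{C}$ other than the inclusion fixes $\beta^k$, so $\Q(\beta^k)=K_\beta$. The ring $D_\beta=\OO_\beta[\beta^{-k}]$ is a finitely generated module over the Noetherian ring $\Z[\beta^{\pm k}]$, and is the integral closure of that ring in $K_\beta$. For every integer $m\geq 1$ the quotient $D_\beta/mD_\beta$ is finite, being a localization of $\OO_\beta/m\OO_\beta$.

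We will often use Kronecker's theorem: if $\lambda,\mu>1$ are multiplicatively independent, then the numbers $\lambda^{-i}\mu^{j}$, with $i,j\in\N$, are dense in $(0,\infty)$.

\begin{definition}
A set $\Lambda\subseteq K_\beta$ is \emph{$K_\beta$-confined} if $m\Lambda\subseteq\OO_\beta$ for some integer $m\geq1$, and $\sigma(\Lambda)$ is bounded for every embedding $\sigma:K_\beta\to\mathbb{C}$ other than the inclusion.
\end{definition}

Finite subsets of $K_\beta$ are confined. So are subsets, finite sums and $K_\beta$-multiples of confined sets. A bounded confined set is finite, since only finitely many elements of $\OO_\beta$ have all their conjugates below a given bound. The basic example is
\[
\Lambda_\beta=\Bigl\{\,\sum_{i=0}^{p}a_i\beta^i\ \Bigm|\ p\in\N,\ a_i\in\Z,\ |a_i|\leq\beta\Bigr\}.
\]
By the greedy algorithm, every real is at distance less than $1$ from $\Lambda_\beta$. Since $\Lambda_\beta-\Lambda_\beta$ is confined, the distances between distinct points of $\Lambda_\beta$ are bounded below by a positive constant. Finally, every confined set $\Lambda$ satisfies
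\begin{equation}\label{eq-confined}
\Lambda\subseteq\Lambda_\beta+T,\qquad\text{where } T=(\Lambda-\Lambda_\beta)\cap(-1,1)\text{ is finite.}
\end{equation}

\section{Representing Sets of Reals in a Pisot Base}
\label{sec-representing}

In this section we work with a single Pisot base $\beta$.

\subsection{Recognizable Sets}

Let $\Sigma\subseteq K_\beta^n$ be a finite set of digits. The \emph{value} of a word $w=a_p\cdots a_0\star a_{-1}a_{-2}\cdots$ of $\Sigma^*\star\Sigma^\omega$ is $[w]=\sum_{i\leq p}a_i\beta^i$.

\begin{definition}
A set $X\subseteq\R^n$ is \emph{$\beta$-recognizable} if it is the set of values of an $\omega$-regular language $L\subseteq\Sigma^*\star\Sigma^\omega$, for some finite $\Sigma\subseteq K_\beta^n$.
\end{definition}

Such a set is analytic. The freedom in the choice of digits is harmless, for the following well-known reason~\cite{Fro92}. Read the digits of a word while updating a vector $s$, initially $0$, by $s\mapsto\beta s+a$. The word has value $0$ exactly when $\|s\|$ never exceeds $\max_{a\in\Sigma}\|a\|/(\beta-1)$. The coordinates of $s$ range over a confined set, so a finite automaton can check this condition. An automaton can therefore check that two words, padded with leading zeros, have the same value. This gives the following properties (see also~\cite{CLR15}).
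\begin{itemize}
\item[(R1)] If $X$ is $\beta$-recognizable then, over any finite set of digits, the language of \emph{all} the words with value in $X$ is $\omega$-regular.
\item[(R2)] A set is $\beta$-recognizable if it is first-order definable from $\beta$-recognizable sets, addition, order, $1$, and multiplication by constants of $K_\beta$. An automaton for it can be computed from the formula.
\end{itemize}
Greedy expansions form an $\omega$-regular language, and so do the complement encodings of~\cite{BJW05}, in which a nonzero sign digit stands for $-1$. By (R1), our definition thus agrees with those of~\cite{BJW05,BBB10,CLR15}.

The \emph{pattern} of $X$ at $y\in\R^n$ and at scale $j\in\Z$ is
\[
P^\beta_j(y)=\{v\in B(0,5)\mid \beta^j(y+v)\in X\}.
\]

\begin{lemma}\label{lem-basic}
Let $X\subseteq\R^n$ be $\beta$-recognizable.
\begin{itemize}
\item[(a)] The set $X\cap K_\beta^n$ is dense in $X$.
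\item[(b)] For every $p\in K_\beta^n$ there are $k\geq1$ and a rational $\varepsilon>0$ such that $p+v\in X\iff p+\beta^{-k}v\in X$ whenever $\|v\|<\varepsilon$.
\item[(c)] Let $\Lambda$ be $K_\beta$-confined. There are finitely many patterns $P^\beta_j(y)$ with $y\in\Lambda^n$ and $j\in\Z$, and finitely many sequences $(P^\beta_j(y))_{j\geq0}$ with $y\in\Lambda^n$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) If $X$ meets a ball with rational center and radius, then the intersection contains the value of an ultimately periodic word. Such a value is in $K_\beta^n$.

For the other two claims we use digit sets $\Sigma$ that contain $0$ and are large enough for every $v\in B(0,5)$ to have the form $[\star w]$.

(b) Translate so that $p=0$. The language $\{w\mid[\star w]\in X\}$ has the same residual for $0^j$ and $0^{j+k}$, for some $j\geq0$ and $k\geq1$. Any rational $\varepsilon\in(0,\beta^{-j}]$ will do.

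(c) By~\eqref{eq-confined}, we can enlarge $\Sigma$ so that every $y\in\Lambda^n$ has the form $[u\star0^\omega]$. Let $L$ be the language of all the words over $\Sigma$ with value in $X$. If $v=[\star w]$, a word of value $\beta^j(y+v)$ is obtained from $u\star w$ by moving the separator by $j$ places. For $j\geq0$ this leaves the prefix $u$ intact, so $u^{-1}L$ determines the whole sequence $(P^\beta_j(y))_{j\geq0}$. For $j<0$, after padding, the word is $u'w$, where $u'$ depends only on $u$ and $j$. Then $u'^{-1}L$ determines $P^\beta_j(y)$.
\end{proof}

With the notation of~(b), the \emph{blow-up} of $X$ at $p$ in base $\beta$ is
\[
Y=\{v\mid p+\beta^{-kj}v\in X\text{ for all large }j\}
 =\bigcup_{j\geq0}\beta^{kj}\bigl((X-p)\cap B(0,\varepsilon)\bigr).
\]
It does not depend on the choice of $k$ and $\varepsilon$, since $k$ can be replaced by any of its multiples. It coincides with $X-p$ near $0$ and satisfies $\beta^kY=Y$. It is $\beta$-recognizable, because moving the separator to the right by an arbitrary multiple of $k$ places preserves $\omega$-regularity.

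\begin{lemma}\label{lem-ring}
The set $D_\beta$ is $\beta$-recognizable.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the set of $x\in\OO_\beta$ such that $|\sigma(x)|\leq1$ for all embeddings $\sigma$ other than the inclusion. By~\eqref{eq-confined}, there is a finite $\Sigma\subseteq\OO_\beta$, containing $0$, such that every element of $\Lambda$ has the form $[u\star0^\omega]$ with $u\in\Sigma^*$. If $x\in D_\beta$, then $\beta^jx\in\Lambda$ for large $j$. Hence $D_\beta$ is the set of values of $\Sigma^*\star\Sigma^*0^\omega$.
\end{proof}

\subsection{The Sets Traced by Accepting Cycles}

Let $X$ be the set of values of a finite union of languages $UV^\omega$ as in Section~\ref{sec-background}. The words of $U$ contain the separator, and those of $V$ do not. With each term $UV^\omega$ we associate the closure $C$ of $\{[\star z]\mid z\in V^\omega\}$, which we call a \emph{piece} of $X$. It is nonempty, compact and $\beta$-recognizable. We write $W_C$ for the direction of its affine hull.

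For $w\in V$, and for $u\in U$ with $j$ digits after the separator, put
\[
\varphi_w(x)=[\star w0^\omega]+\beta^{-|w|}x,\qquad
\varphi_u(x)=[u0^\omega]+\beta^{-j}x.
\]
Then $\varphi_w([\star z])=[\star wz]$ and $\varphi_u([\star z])=[uz]$. In particular, $\varphi_w(C)\subseteq C$.

Part~(c) of the next lemma plays the role that the construction of a dense oscillating sequence plays in~\cite{BJW05}.

\begin{lemma}\label{lem-pieces}
\begin{itemize}
\item[(a)] Every open set meeting a piece $C$ contains $\varphi_w(C)$ for arbitrarily long words $w\in V$. Hence the points $[\star w^\omega]$, with $w\in V$, are dense in $C$, and $W_C$ is defined over $K_\beta$.
\item[(b)] The countably many sets $\varphi_u(C)$, taken over all the terms $UV^\omega$ and all $u\in U$, cover $X$. For some integer $m\geq1$, we have $X\subseteq\bigcup_C\bigl(W_C+\frac1mD_\beta^n\bigr)$.
\item[(c)] If $X$ is covered by closed sets $E_1,E_2,\ldots$, then for every piece $C$ there are $u\in U$, $w\in V$ and $i$ such that $\varphi_u\varphi_w(C)\subseteq E_i$.
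\end{itemize}
\end{lemma}

\begin{proof}
(a) The open set contains a point $[\star w_1w_2\cdots]$ with all $w_i\in V$. This point belongs to every set $\varphi_{w_1\cdots w_i}(C)$, and the diameters of these sets tend to $0$. The rest follows from $[\star w^\omega]\in\varphi_w(C)\cap K_\beta^n$.

(b) The first claim is immediate. Choose a point $c\in K_\beta^n$ in each piece, and let $m$ be a common denominator for these points and the digits. Then $\varphi_u(C)\subseteq\varphi_u(c)+W_C$ and $\varphi_u(c)\in\frac1mD_\beta^n$.

(c) Suppose otherwise, and fix $u\in U$ and $w_0\in V$. Given $w_0,\ldots,w_{i-1}$, the preimage of $\R^n\setminus E_i$ under $\varphi_u\varphi_{w_0\cdots w_{i-1}}$ is an open set meeting $C$. By~(a), we can choose $w_i\in V$ such that $\varphi_u\varphi_{w_0\cdots w_i}(C)$ is disjoint from $E_i$. The value of $uw_0w_1\cdots$ then belongs to $X$ and to none of the $E_i$, a contradiction.
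\end{proof}

\section{Geometric Characterization of Closed Recognizable Sets}
\label{sec-closed}

From now on, $\alpha$ and $\beta$ are multiplicatively independent Pisot numbers, and $K=K_\alpha\cap K_\beta$. A set is \emph{birecognizable} if it is both $\alpha$- and $\beta$-recognizable. By (R2), birecognizable sets are closed under first-order definitions that use addition, order, $1$, and multiplication by constants of $K$. A subspace defined over both $K_\alpha$ and $K_\beta$ is defined over $K$, by the uniqueness of the reduced echelon form.

\subsection{Compact Sets}

\begin{theorem}\label{thm-compact}
Every compact birecognizable set $X\subseteq\R^n$ is polyhedral.
\end{theorem}

\begin{proof}
We begin with a remark that applies to any closed set $X$. Suppose that $\lambda,\mu>1$ are multiplicatively independent and that, for some $\varepsilon>0$,
\begin{equation}\label{eq-scales}
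x+v\in X\iff x+\lambda^{-1}v\in X\iff x+\mu^{-1}v\in X\qquad(\|v\|<\varepsilon).
\end{equation}
If $x+v\in X$ and $\|v\|<\varepsilon$, then $x+tv\in X$ for every $t=\lambda^{-i}\mu^{j}$ such that $\|tv\|<\varepsilon$. By Kronecker's theorem and closedness, this holds for every $t>0$ such that $\|tv\|<\varepsilon$. Hence $X$ is conical at $x$. In particular, being conical at $x$ is a first-order property: it amounts to~\eqref{eq-scales} with $\lambda=2$ and $\mu=3$.

We now use induction on $n$, the case $n=0$ being trivial. Let $N\subseteq X$ be the closure of the set of points at which $X$ is not conical. It is compact and birecognizable. By Lemma~\ref{lem-poly}(a), it suffices to show that it is empty.

Otherwise, let $p$ be its lexicographically least point. The set $\{p\}$ is birecognizable, so $p\in K^n$ by Lemma~\ref{lem-basic}(a). By Lemma~\ref{lem-basic}(b), condition~\eqref{eq-scales} holds at $p$ for a power of $\alpha$ and a power of $\beta$, so $X$ is conical at $p$. In a small closed cube with center $p$ and rational radius, $X$ is thus the cone over its intersections with the facets. These intersections are polyhedral by induction, and so is the cone. It follows that $X$ is conical at every point near $p$, which contradicts $p\in N$.
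\end{proof}

\subsection{Nowhere Dense Sets}

A closed birecognizable set is locally polyhedral by Theorem~\ref{thm-compact}, but it may have infinitely many faces, as $\Z$ does for integer bases. We show that this requires both bases to be integers.

\begin{theorem}\label{thm-hyperplanes}
Let $Z\subseteq\R^n$ be closed, nowhere dense and birecognizable. If $Z$ is bounded, or if the bases are not both integers, then $Z$ is contained in finitely many hyperplanes defined over $K$.
\end{theorem}

The proof rests on two lemmas, the first of which involves only one base. We write $Z_W$ for the set of flat points of $Z$ with direction $W$.

\begin{lemma}\label{lem-directions}
Let $Z$ be $\alpha$-recognizable, closed, nowhere dense and everywhere conical. Its flat points are dense in it and have finitely many directions. Each direction $W$ is a proper subspace defined over $K_\alpha$. If $\ell$ is a linear form over $K_\alpha$ that vanishes on $W$, then $\ell(Z_W)$ is $K_\alpha$-confined.
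\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem-poly} to the intersections of $Z$ with closed cubes. The flat points are dense, and those in a given ball give rise to finitely many subspaces $x+W$. These subspaces are proper because $Z$ is nowhere dense. They are defined over $K_\alpha$ by Lemma~\ref{lem-basic}(a).

By Lemma~\ref{lem-basic}(c), finitely many points $y_i\in\Lambda_\alpha^n$ represent all the patterns $P^\alpha_0(y)$ of $Z$ with $y\in\Lambda_\alpha^n$. A flat point $x$ with direction $W$ lies in $B(y,1)$ for some $y\in\Lambda_\alpha^n$. If $y_i$ has the same pattern as $y$, then $x-y+y_i$ is a flat point in $B(y_i,1)$ with direction $W$. So $x+W$ is the translate by $y-y_i$ of a member of a fixed finite family of affine subspaces over $K_\alpha$. Hence there are finitely many directions, and $\ell(Z_W)\subseteq\ell(\Lambda_\alpha^n)+T$ for a finite $T\subseteq K_\alpha$.
\end{proof}

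We say that $v$ is a \emph{period of $X$ on $B$} if $y\in X\iff y+v\in X$ for all $y\in B$.

\begin{lemma}\label{lem-discrete}
Suppose that the bases are not both integers. A birecognizable set $\Delta\subseteq\R$ that is both $K_\alpha$- and $K_\beta$-confined is finite.
\end{lemma}

\begin{proof}
It suffices to show that $\Delta$ is bounded. If $K_\alpha\neq K_\beta$, then one of these fields strictly contains $K$. That field has an embedding other than the inclusion that fixes $K$ pointwise. Since $\Delta\subseteq K$, it follows that $\Delta$ is bounded.

Suppose now that $K_\alpha=K_\beta\neq\Q$. We follow the method of~\cite{Kre21}. Color each $y\in\Lambda_\alpha$ by the two sequences $(P^\alpha_j(y))_{j\geq0}$ and $(P^\beta_j(y))_{j\geq0}$ of patterns of $\Delta$. There are finitely many colors by Lemma~\ref{lem-basic}(c). For each color $c$ that occurs at least twice, fix two points $y_c<y'_c$ of that color. Choose $a,b\in\N$ such that $\theta=\beta^b/\alpha^a$ satisfies
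\[
\theta>1\qquad\text{and}\qquad(\theta-1)(|y_c|+|y'_c|)<1\text{ for all these }c.
\]
Put $\Delta'=\alpha^{-a}\Delta$ and $\eta_c=(\theta-1)(y'_c-y_c)\in(0,1)$. If $y$ and $y'$ have the same color and $|v|<5$, the patterns $P^\alpha_a$ and $P^\beta_b$ give
\[
y+v\in\Delta'\iff y'+v\in\Delta',\qquad
\theta y+v\in\Delta'\iff\theta y'+v\in\Delta'.
\]
For $y$ of color $c$ and $|v|<4$, we deduce that
\begin{align*}
y+v\in\Delta'
&\iff y_c+v=\theta y_c+\bigl(v-(\theta-1)y_c\bigr)\in\Delta'\\
&\iff \theta y'_c+\bigl(v-(\theta-1)y_c\bigr)=y'_c+v+\eta_c\in\Delta'\\
&\iff y+v+\eta_c\in\Delta'.
\end{align*}
Only finitely many points have a color that occurs once. So for every real $s$ from some $s_0$ on, $\Delta'$ has a period $\eta(s)\in(0,1)$ on $[s-3,s+3]$.

Let $\eta=\eta(s_0)$. Suppose that $\eta$ is a period on $[s-1,s]$, where $s\geq s_0$, and let $t\in[s,s+1]$. Choose $i\in\N$ such that $t'=t-i\eta(s)\in[s-1,s]$. Then
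\[
t\in\Delta'\iff t'\in\Delta'\iff t'+\eta\in\Delta'\iff t+\eta\in\Delta'.
\]
By induction, $\eta$ is a period of $\Delta'$ on $[s_0,\infty)$. If $\Delta$ were unbounded above, it would thus contain an infinite arithmetic progression. The image of this progression under any embedding of $K_\alpha$ is unbounded, which contradicts confinement because $K_\alpha\neq\Q$. The same argument applies to $-\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-hyperplanes}]
By Theorem~\ref{thm-compact}, applied to its intersections with rational closed cubes, $Z$ is everywhere conical. Lemma~\ref{lem-directions} therefore applies in both bases. Each of the finitely many directions $W$ is defined over $K$, so we can choose a nonzero linear form $\ell_W$ over $K$ that vanishes on $W$. The set $\ell_W(Z_W)$ is birecognizable and confined for both fields. It is a finite subset of $K$, either because it is bounded or by Lemma~\ref{lem-discrete}. The hyperplanes $\ell_W(x)=t$, with $t\in\ell_W(Z_W)$, cover the flat points, and hence cover $Z$.
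\end{proof}

\section{Periods and their Properties}
\label{sec-periods}

We now turn to arbitrary birecognizable sets in $\R^n$, with $n\geq1$.

\subsection{Existence of Local Periods}

\begin{definition}
A point $x$ is \emph{regular} for $X$ if, for some $\varepsilon>0$, the periods of $X$ on $B(x,\varepsilon)$ are dense in $B(0,\varepsilon)$. The set of the other points is denoted by $\Sing(X)$.
\end{definition}

The radius $\varepsilon$ can always be decreased, so regularity depends only on $X$ near $x$. The set $\Sing(X)$ is closed, is contained in the closure of $X$, and is first-order definable from $X$.

\begin{theorem}\label{thm-regular}
If $X$ is birecognizable, then $\Sing(X)$ is nowhere dense.
\end{theorem}

\begin{proof}
Let $Q$ be a ball with rational center and radius. We look for a regular point in $Q$. Let $E$ be the closure of
\[
\{(x,y,\varepsilon)\in Q\times Q\times(0,1]\mid y-x\text{ is a period of $X$ on }B(x,\varepsilon)\}.
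\]
This set is compact and birecognizable. By Theorem~\ref{thm-compact}, it is the union of some number $N$ of polytopes.

Let $\varepsilon=\alpha^{-j}$ with $j$ large, and let $G=Q\cap\varepsilon\Lambda_\alpha^n$. The positive constants $c_i$ below do not depend on $j$. Every point of $\R^n$ is within distance $\varepsilon$ of $\varepsilon\Lambda_\alpha^n$, so $|G|\geq c_1\varepsilon^{-n}$. Distinct points of $G$ are at distance at least $c_2\varepsilon$, so a hyperplane contains at most $c_3\varepsilon^{1-n}$ of them.

By Lemma~\ref{lem-basic}(c), there is a set $S\subseteq G$ of at least $c_4\varepsilon^{-n}$ points $\varepsilon z$ that all have the same pattern $P^\alpha_{-j}(z)$. Fix $x\in S$. For every $y\in S$, the vector $y-x$ is a period of $X$ on $B(x,\varepsilon)$. Hence $S$ is contained in the fiber $\{y\mid(x,y,\varepsilon)\in E\}$, which is a union of at most $N$ convex sets. When $c_4\varepsilon^{-n}>Nc_3\varepsilon^{1-n}$, one of these convex sets lies in no hyperplane. The fiber then contains a ball $Q'\subseteq Q$.

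For $y\in Q'$, the vector $y-x$ is a limit of periods of $X$ on balls $B(x',\varepsilon')$, with $(x',\varepsilon')$ tending to $(x,\varepsilon)$. These balls eventually contain $B(x,\varepsilon/2)$. So the periods of $X$ on $B(x,\varepsilon/2)$ are dense in $Q'-x$. Fix one of them, $v_0\in Q'-x$. For any other, $v$, and any $z\in B(x+v_0,\varepsilon/2)$, we have
\[
z\in X\iff z-v_0\in X\iff z+(v-v_0)\in X.
\]
The differences $v-v_0$ are dense in a neighborhood of $0$. Thus $x+v_0\in Q$ is regular.
\end{proof}

\subsection{From Local to Global Periods}

The periods of a set $Y$ on the whole of $\R^n$ form a group $\Gamma(Y)$, which is first-order definable from $Y$.

\begin{theorem}\label{thm-global}
Let $X$ be birecognizable, let $\Omega$ be a connected open set of regular points, and let $p\in\Omega\cap\Q^n$. The blow-ups of $X$ at $p$ in the two bases are the same set $Y$. The group $\Gamma(Y)$ is dense, and $X$ coincides with $p+Y$ on $\Omega$.
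\end{theorem}

\begin{proof}
Translate so that $p=0$, and take an exponent $k$ that satisfies Lemma~\ref{lem-basic}(b) in both bases. For every $v$ and all large $i$ and $j$,
\[
\alpha^{-ki}v\in X\iff\alpha^{-ki}\beta^{-kj}v\in X\iff\beta^{-kj}v\in X.
\]
So the two blow-ups are equal. The point $0$ is regular for $Y$, and $\alpha^kY=Y$. Hence, for arbitrarily large $R$, the periods of $Y$ on $B(0,R)$ are dense in $B(0,R)$.

We claim that a period $v$ of $Y$ on any ball $B$ belongs to $\Gamma(Y)$. Given $y\in\R^n$, take $R$ as above such that $B(0,R)$ contains $y$, $y+v$ and $B-y$. Choose a period $v'$ of $Y$ on $B(0,R)$ such that $y+v'\in B$. Then
\[
y\in Y\iff y+v'\in Y\iff y+v'+v\in Y\iff y+v\in Y.
\]
This proves the claim, and shows that $\Gamma(Y)$ is dense.

Let $\Omega_0$ be the set of points of $\Omega$ near which $X$ and $Y$ coincide. It is open and contains $0$, so it remains to show that it is closed in $\Omega$. Let $x\in\Omega$ be in its closure, and let $\varepsilon$ witness that $x$ is regular. Choose a ball $B(z,2\delta)\subseteq\Omega_0\cap B(x,\varepsilon)$. Let $\Pi$ be the set of periods of $X$ on $B(x,\varepsilon)$ of norm less than $\delta$; it is dense in $B(0,\delta)$. Each element of $\Pi$ is a period of $Y$ on $B(z,\delta)$, so $\Pi\subseteq\Gamma(Y)$ by the claim.

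Given $y\in B(x,\varepsilon)$, choose an integer $q\geq1$ with $\|z-y\|<q\delta$. If $v\in\Pi$ is close enough to $(z-y)/q$, then the points $y,y+v,\ldots,y+qv$ lie in $B(x,\varepsilon)$, and the last one lies in $B(z,\delta)$. Therefore
\[
y\in X\iff y+qv\in X\iff y+qv\in Y\iff y\in Y,
\]
and $x\in\Omega_0$.
\end{proof}

\subsection{Sets with a Dense Group of Periods}

The set $Y$ of Theorem~\ref{thm-global} is birecognizable and invariant under a power of each base. Unless it is $\emptyset$ or $\R^n$, it is dense and has a dense complement. This is the case that cannot arise with weak automata, and the next theorem describes it.

\begin{theorem}\label{thm-dense}
Let $Y$ be a birecognizable set other than $\emptyset$ and $\R^n$. Suppose that $\Gamma(Y)$ is dense and that $\alpha^kY=\beta^kY=Y$ for some $k\geq1$. Then $D_\alpha=D_\beta$. Moreover, there are an integer $m\geq1$ and proper affine subspaces $A_1,\ldots,A_q$ defined over $K$ such that
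\begin{equation}\label{eq-cosets}
Y_0=\bigcup_{i=1}^q\bigl((Y_0\cap A_i)+mD_\alpha^n\bigr),
\end{equation}
where $Y_0$ is either $Y$ or its complement.
\end{theorem}

We split the proof into two lemmas. The first involves only one base and describes the group of periods.

\begin{lemma}\label{lem-group}
Let $\Gamma$ be a dense $\alpha$-recognizable subgroup of $\R^n$ such that $\alpha^k\Gamma=\Gamma$. There are an integer $m\geq1$ and a linear subspace $W\subseteq\Gamma$ defined over $K_\alpha$ such that
\[
mD_\alpha^n\subseteq\Gamma\subseteq W+\tfrac1mD_\alpha^n.
\]
\end{lemma}

\begin{proof}
It suffices to obtain each inclusion for some $m$. By Lemma~\ref{lem-basic}(a), $\Gamma\cap K_\alpha^n$ is dense in $\R^n$, so it contains a basis of $K_\alpha^n$. Since $\Gamma$ is a $\Z[\alpha^{\pm k}]$-module and $K_\alpha=\Q[\alpha^k]$, every vector of $K_\alpha^n$ has a positive integer multiple in $\Gamma$. The module $D_\alpha^n$ is finitely generated, which gives the first inclusion.

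Let $W$ be the sum of the spaces $W_C$ over the pieces of $\Gamma$. The second inclusion follows from Lemma~\ref{lem-pieces}(b). It remains to show that $W_C\subseteq\Gamma$ for the piece $C$ of each term $UV^\omega$.

Let $u\in U$ have $j$ digits after the separator, and let $w,w'\in V$ have the same length $l$. Put $d=[\star w0^\omega]-[\star w'0^\omega]$. Subtracting $[uw'^\omega]$ from the values of the words of $u\{w,w'\}^\omega$, we see that $\Gamma$ contains
\[
\alpha^{-j}\Bigl(\sum_{i\geq0}e_i\alpha^{-li}\Bigr)d
\]
for all $e_i\in\{0,1\}$. By adding such vectors, we get the same for all $e_i\in\{0,\ldots,\lfloor\alpha^l\rfloor\}$. The sum in parentheses then takes every value in $[0,1]$. So the group $\Gamma$ contains $\R d$, which is the span of $[\star w^\omega]-[\star w'^\omega]$. This conclusion extends to words $w,w'\in V$ of different lengths, by replacing them with powers of equal length. By Lemma~\ref{lem-pieces}(a), these differences span $W_C$.
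\end{proof}

The second lemma is the step at which a topological property of the set constrains all the accepting cycles.

\begin{lemma}\label{lem-flat}
Suppose that $K_\alpha=K_\beta$, and let $Y$ be meager and birecognizable. Then, whatever the language and the decomposition chosen for $Y$ in base $\alpha$, every piece $C$ satisfies $W_C\neq\R^n$.
\end{lemma}

\begin{proof}
Fix also a decomposition in base $\beta$. Let $\mathcal G$ be the group of the maps $x\mapsto\alpha^a\beta^bx+d$, with $a,b\in\Z$ and $d\in K^n$. It contains the maps $\varphi_u$ and $\varphi_w$ of both bases. For two pieces, write $C\preceq C'$ if $h(C)\subseteq C'$ for some $h\in\mathcal G$. This relation is transitive, and it implies $W_C\subseteq W_{C'}$.

Apply Lemma~\ref{lem-pieces}(c) in one base to the cover given by Lemma~\ref{lem-pieces}(b) in the other. This shows that every piece in one base is below some piece in the other base. Since there are finitely many pieces, every piece in base $\alpha$ is below a piece $C$ in base $\alpha$ that satisfies $C\preceq C'\preceq C$ for some piece $C'$ in base $\beta$. It suffices to treat such a piece $C$.

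Take $h,h'\in\mathcal G$ with $h(C)\subseteq C'$ and $h'(C')\subseteq C$. Let $\psi$ be one of the maps $\varphi_w$ of $C'$. Both $h'h$ and $h'\psi h$ map $C$ into itself, and their ratios differ by a nontrivial power of $\beta$. So there is $f\in\mathcal G$ with $f(C)\subseteq C$ whose ratio is $\alpha^a\beta^b$ with $b\neq0$.

Let $S$ be a simplex of largest dimension contained in $C$, possibly a single point, and let $A$ be its affine hull. Since $Y$ is meager, Lemma~\ref{lem-pieces}(c) shows that $C$ has empty interior. Thus $A\neq\R^n$, and it is enough to prove that $C\subseteq A$.

Suppose not. By Lemma~\ref{lem-pieces}(a), we can choose a map $\varphi_w$ of $C$ such that $\varphi_w(C)\cap A=\emptyset$ and such that $g=\varphi_wf$ has ratio $\lambda<1$. Since $g(C)\subseteq C$, the fixed point $p$ of $g$ lies in $C$, and hence in $g(C)\subseteq\varphi_w(C)$. So $p\notin A$. Also $p\in K^n$, and iterating $g$ gives
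\[
p+\lambda^i(x-p)\in C\qquad(x\in C,\ i\in\N).
\]
Apply Lemma~\ref{lem-basic}(b) to $C$ at $p$ in base $\alpha$, obtaining $k$ and $\varepsilon$. Choose $\delta>0$ such that $\delta\|x-p\|<\varepsilon$ for all $x\in C$. Then $p+t(x-p)\in C$ for all $x\in C$ and all $t=\lambda^i\alpha^{kj}\leq\delta$ with $i,j\in\N$. Since $b\neq0$, the numbers $1/\lambda$ and $\alpha^k$ are multiplicatively independent, so these values of $t$ are dense in $[0,\delta]$. As $C$ is closed, it contains
\[
\{p+t(x-p)\mid x\in S,\ 0\leq t\leq\delta\}.
\]
Because $p\notin A$, this is a simplex of larger dimension than $S$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-dense}]
The group $\Gamma=\Gamma(Y)$ is birecognizable and satisfies $\alpha^k\Gamma=\beta^k\Gamma=\Gamma$. It is not $\R^n$, since $Y$ is neither $\emptyset$ nor $\R^n$. The subspace $W$ of Lemma~\ref{lem-group} is therefore proper. Let $\ell$ be a nonzero linear form over $K_\alpha$ that vanishes on $W$. Then $M=\ell(\Gamma)$ is a nonzero $\Z[\alpha^{\pm k}]$-submodule of $\frac1{m'}D_\alpha$ for some $m'$. In particular, it is finitely generated.

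Since $\beta^{-k}M=M$, the number $\beta^{-k}$ belongs to $K_\alpha$ and is integral over $\Z[\alpha^{\pm k}]$. Hence $K_\beta\subseteq K_\alpha$ and $\beta^{-k}\in D_\alpha$, which gives $D_\beta\subseteq D_\alpha$. By symmetry, $D_\alpha=D_\beta$ and $K_\alpha=K_\beta=K$.

By (T2), one of $Y$ and its complement is meager; call it $Y_0$. By Lemmas~\ref{lem-pieces}(b), \ref{lem-group} and~\ref{lem-flat}, there is $m\geq 1$ such that
\begin{equation}\label{eq-cover}
mD_\alpha^n\subseteq\Gamma\qquad\text{and}\qquad
Y_0\subseteq\bigcup_C\bigl(W_C+\tfrac1mD_\alpha^n\bigr),
\end{equation}
where $C$ ranges over the pieces of $Y_0$ in base $\alpha$, and every $W_C$ is proper. The group $\frac1mD_\alpha^n$ is a finite union of cosets $d+mD_\alpha^n$. Let the $A_i$ be the corresponding subspaces $d+W_C$. The sets $A_i+mD_\alpha^n$ cover $Y_0$, and $Y_0$ is invariant under $mD_\alpha^n$. This gives~\eqref{eq-cosets}.
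\end{proof}

\section{Characterizing and Deciding Recognizability in Two Bases}
\label{sec-main}

We can now assemble the results. Let $\MM$ be the structure
\[
\langle\R,+,\leq,1,(x\mapsto\lambda x)_{\lambda\in K}\rangle,
\]
extended with the predicate $\Z$ if both bases are integers, and with the predicate $D_\alpha$ if $D_\alpha=D_\beta$. Definability is understood without parameters.

\begin{theorem}\label{thm-main}
Let $\alpha$ and $\beta$ be multiplicatively independent Pisot numbers. A set $X\subseteq\R^n$ is both $\alpha$- and $\beta$-recognizable if and only if it is definable in $\MM$.
\end{theorem}

\begin{proof}
Definable sets are birecognizable by (R2), Lemma~\ref{lem-ring}, and the fact that $\Z$ is recognizable in every integer base.

We prove the converse by induction on $n$, the case $n=0$ being trivial. After a change of coordinates over $K$, the induction hypothesis applies to every birecognizable set contained in a proper affine subspace defined over $K$.

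If both bases are integers, we first separate integer and fractional parts, as in~\cite{BJW05,BBB10}. By Lemma~\ref{lem-basic}(c), there are finitely many sets $X_z=(X-z)\cap[0,1)^n$ with $z\in\Z^n$. Each of them is birecognizable, and so is each class $I_z=\{z'\in\Z^n\mid X_{z'}=X_z\}$. By the Cobham--Semenov theorem, the classes are definable in Presburger arithmetic. Since $X$ is a finite union of sets $I_z+X_z$, it suffices to treat the sets $X_z$.

We may thus assume that $X$ is bounded or that the bases are not both integers. By Theorems~\ref{thm-regular} and~\ref{thm-hyperplanes}, $\Sing(X)$ is covered by finitely many hyperplanes $H_i$ defined over $K$. The sets $X\cap H_i$ are definable by induction.

The rest of $\R^n$ is a finite union of convex open cells $\Omega$, each defined by strict linear inequalities over $K$. By Theorem~\ref{thm-global}, we have $X\cap\Omega=(p+Y)\cap\Omega$, where $p\in\Omega$ is rational and $Y$ is the blow-up of $X$ at $p$. If $Y$ is $\emptyset$ or $\R^n$, this set is definable. Otherwise Theorem~\ref{thm-dense} applies. The predicate $D_\alpha$ then belongs to $\MM$, and the sets $Y_0\cap A_i$ are definable by induction. By~\eqref{eq-cosets}, $Y$ is definable, and so is $X\cap\Omega$.
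\end{proof}

The class $\fsgd$, which governs the use of weak automata in~\cite{BJW05}, tells exactly when the predicate $D_\alpha$ is needed.

\begin{theorem}\label{thm-weak}
A birecognizable set belongs to $\fsgd$ if and only if it is definable in $\MM$ without the predicate $D_\alpha$.
\end{theorem}

\begin{proof}
Let $X$ be in $\fsgd$, and repeat the previous induction. The sets $X_z$ and $X\cap H_i$ are again in $\fsgd$. On each cell $\Omega$, the set $Y$ is $\emptyset$ or $\R^n$, for otherwise $X$ and its complement would both be dense in $\Omega$, contradicting (T1). So $D_\alpha$ is never used.

For the converse, if both bases are integers, we use the theorem of~\cite{BJW05} that every set definable in $\langle\R,\Z,+,\leq\rangle$ is in $\fsgd$. Otherwise, quantifier elimination for ordered vector spaces shows that the set is a Boolean combination of open half-spaces.
\end{proof}

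The lemmas that involve only one base allow us to run the proof of Theorem~\ref{thm-main} on a set that is not known to be birecognizable.

\begin{theorem}\label{thm-decide}
Given multiplicatively independent Pisot numbers $\alpha$ and $\beta$, and an automaton for a set $X\subseteq\R^n$ in base $\alpha$, one can decide whether $X$ is $\beta$-recognizable. If it is, one can compute a formula of $\MM$ that defines $X$, and an automaton for $X$ in base $\beta$.
\end{theorem}

\begin{proof}
By (R2), first-order properties of $\alpha$-recognizable sets are decidable, and a point of $K_\alpha^n$ can be computed in any nonempty such set. By picking new points repeatedly, we can list a finite set, list the classes of a recognizable equivalence of finite index, and compute an affine hull. We can also decide whether $D_\alpha=D_\beta$: this amounts to $K_\alpha=K_\beta$, $1/\beta\in D_\alpha$ and $1/\alpha\in D_\beta$, and Lemma~\ref{lem-ring} is effective.

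The procedure is recursive in $n$, the case $n=0$ being trivial. It answers negatively as soon as a test or a recursive call does.
\begin{enumerate}
\item If both bases are integers, compute the sets $X_z$ and $I_z$, which are finite in number by Lemma~\ref{lem-basic}(c). Test that each $I_z$ is Presburger definable~\cite{Muc03}, and find a formula for it by enumeration. Apply the remaining steps to each $X_z$ in place of $X$.

\item Test that $Z=\Sing(X)$ is nowhere dense and everywhere conical; the latter is first-order by the remark on~\eqref{eq-scales}. Search for a finite list of subspaces $W$ over $K_\alpha$ such that the sets $Z_W$ are nonempty and their union is dense in $Z$. Such a list exists by Lemma~\ref{lem-directions}.

\item Test that each $W$ is defined over $K$, and choose a nonzero form $\ell_W$ over $K$ that vanishes on it. Test that $\ell_W(Z_W)$ is bounded. It is then finite, being confined; test that its elements are in $K$. This gives the hyperplanes $H_i$. Treat the sets $X\cap H_i$ recursively.

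\item In each cell $\Omega$, choose a rational point $p$ and compute the blow-up $Y$ in base $\alpha$, finding $k$ and $\varepsilon$ by search. Test that $\Gamma(Y)$ is dense and that $X$ coincides with $p+Y$ on $\Omega$.

\item If $Y$ is neither $\emptyset$ nor $\R^n$, test that $D_\alpha=D_\beta$. Test that, for $Y_0$ equal to $Y$ or to its complement, all the spaces $W_C$ are proper. Search for an integer $m$ satisfying~\eqref{eq-cover}, which exists by Lemmas~\ref{lem-pieces}(b) and~\ref{lem-group}. Compute the subspaces $A_i$, and treat the sets $Y_0\cap A_i$ recursively.
\end{enumerate}
Every search that is reached terminates, whether or not $X$ is birecognizable. If $X$ is birecognizable, then so is every set treated recursively, and all the tests succeed by the results above. Conversely, if all the tests and recursive calls succeed, a formula for $X$ is assembled as in the proof of Theorem~\ref{thm-main}. Property (R2) turns it into an automaton in base $\beta$.
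\end{proof}

\section{Examples}

The following table shows what Theorem~\ref{thm-main} gives for several pairs of bases. The first line is the known case~\cite{BBB10,BBL09,Bru11}.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lll}
\hline
$\alpha$ & $\beta$ & The sets recognizable in both bases are those of\\
\hline
$2$ & $3$ & $\langle\R,\Z,+,\leq\rangle$\\
$6$ & $12$ & $\langle\R,\Z,\Z[1/6],+,\leq\rangle$\\
$2$ & $(1+\sqrt5)/2$ & $\langle\R,+,\leq,1\rangle$\\
$1+\sqrt2$ & $2+\sqrt2$ & $\langle\R,+,\leq,1,x\mapsto\sqrt2\,x\rangle$\\
$2+\sqrt2$ & $4+3\sqrt2$ & $\langle\R,\Z[1/\sqrt2\,],+,\leq,1,x\mapsto\sqrt2\,x\rangle$\\
\hline
\end{tabular}
\end{center}

In the fourth line, one base is a unit and the other is not, so the bases are independent and the two rings differ. In the fifth, the bases are $\sqrt2(1+\sqrt2)$ and $\sqrt2(1+\sqrt2)^2$. They are independent, and inverting either of them amounts to inverting $\sqrt2$.

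In dimension one, the proof gives an explicit description. Suppose that $D_\alpha=D_\beta$. A bounded set $X\subseteq\R$ is birecognizable if and only if finitely many points of $K$ cut the line into open intervals on each of which $X$ or its complement is a finite union of cosets $c+mD_\alpha$, with $c\in K$. Thus, a subset of $[0,1]$ recognizable in bases $6$ and $12$ contains either no irrational number, or all the irrational numbers of some interval.

\section{Conclusions}

Cobham's theorem was known to fail for general B\"uchi automata over the reals. The results of this paper show that the failure is limited. Beyond linear arithmetic over their common field, two independent Pisot bases can share only the integers and the ring $D_\alpha$, and simple algebraic conditions tell when they do. The ring $D_\alpha$ accounts for every common set outside $\fsgd$.

The argument needs no measure theory and no estimates of dimension. It relies on the principle of~\cite{BJW05} that a topological property of a set restricts the cycles of any automaton for it, applied here to meagerness and to two automata at once.

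Some questions remain. We have not bounded the cost of the procedure of Theorem~\ref{thm-decide}. We have used the usual encoding, in which the integer part is read before the fractional part. The encoding that reads them in parallel~\cite{HMS24} recognizes the same bounded sets, so our results cover these, but it recognizes more unbounded ones. Finally, for bases that are not Pisot numbers the closure properties (R1) and (R2) are no longer available, and a different method is needed.

\end{document}
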